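\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{X}{X}[section]
\newtheorem{theorem}[X]{Theorem}
\newtheorem{proposition}[X]{Proposition}
\newtheorem{lemma}[X]{Lemma}
\newtheorem{corollary}[X]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[X]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand\Aut{\operatorname{Aut}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\Spd{\operatorname{Spd}}
\newcommand\OO{\mathcal{O}}
\newcommand\nn{\mathfrak{n}}
\newcommand\ho{\mathbin{\widehat{\otimes}}}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Fields of Definition of Rigid Analytic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasi-compact separated rigid space over $\mathbb{C}_p$ is defined over a
finite extension of $\mathbb{Q}_p$ if and only if it has only countably many
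Galois conjugates. The sole obstruction to the effectiveness of a continuous
descent system on such a space is a vector field. On a reduced space, a
descent system, continuous or not, is effective exactly when the points with
open stabilizer are Zariski dense.
\end{abstract}

\maketitle

Two questions arise whenever a geometric object is constructed over a large
field: does it come from a small field, and does a given Galois action on it
come from a model? For algebraic varieties the answers go back to Weil 1956.
For example, a complex projective variety is defined over a number field if
and only if it has only countably many conjugates (see Gonz\'alez-Diez 2006).
The proofs start from the fact that a variety is given by finitely many
coefficients. A rigid analytic space over $\mathbb{C}_p$ is given by
infinitely many, and as far as I know neither question has been answered for
such spaces.

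Descent along a \emph{finite} Galois extension is effective for separated
spaces (Conrad and Temkin 2009), and many properties of spaces and morphisms
are known to descend along an arbitrary extension of the ground field (Conrad
and Temkin 2021). A smooth proper space is a fibre of a family defined over a
discretely valued field (Conrad and Gabber; see Bhatt, Morrow, and Scholze
2018, \S 13). None of these results descends a space from $\mathbb{C}_p$ to a
finite extension of $\mathbb{Q}_p$. For vector spaces this is the subject of
Tate 1967 and Sen 1980, whose method was axiomatized by Berger and Colmez
(2008) and carried over to infinite-dimensional locally analytic
representations by Pan (2022) and Rodr\'{\i}guez Camargo (2022).

Here I answer both questions for every quasi-compact separated rigid space
$X$, with no assumption of smoothness or properness. The space has a model over
a finite extension of $\mathbb{Q}_p$ as soon as it has fewer than
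$2^{\aleph_0}$ conjugates (Theorem \ref{field}). A continuous descent system on
$X$ determines a vector field, and is effective if and only if this field is
zero (Theorem \ref{effective}). Finally, a descent system having enough points
with open stabilizer is automatically continuous and effective (Theorem
\ref{points}). Section 1 shows that the semilinear automorphisms of $X$ form a
Polish group, and Section 2 applies the method of Tate and Sen to affinoid
algebras. The theorems are proved in Sections 3 and~4.

\subsubsection*{Notations and Conventions}

The ground field $K$ has characteristic zero and is complete for a discrete
valuation whose residue field is perfect, countable, and of characteristic
$p$. Thus $K$ may be a finite extension of $\mathbb{Q}_p$, or the completion
of its maximal unramified extension. The completion of an algebraic closure
$\bar K$ is denoted by $C$, and the cyclotomic character by $\chi$. The letters
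$L,L'$ denote finite extensions of $K$ in $\bar K$, and $G_L=\Gal(\bar K/L)$.
By Krasner's lemma there are only countably many such $L$, and $C$ has a
countable dense subset.

A \emph{space} is a quasi-compact separated rigid analytic space, possibly
nonreduced, and its points are the classical points. A \emph{vector field} is
a compatible family of continuous derivations, linear over the ground field,
of the algebras $\OO(V)$ for $V$ open affinoid. I use the following standard
facts (for the first, see Bosch 2014).

\begin{itemize}
\item[(R1)] A quasi-compact open subspace of an affinoid is a finite union of
rational subdomains, and a rational subdomain $\{|f_k|\le|f_0|\}$ is unchanged
by a small perturbation of the $f_k$. In particular, if $Y$ is a space over
$L$, then each quasi-compact open subspace of $Y_C$ is defined over a finite
extension of $L$.

\item[(R2)] There is a continuous $L$-linear retraction $C\to L$, because $L$
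is spherically complete. Hence a Banach space $V$ over $L$ is functorially a
direct summand of $V\ho_LC$, and a continuous linear map that becomes
surjective (or bijective) over $C$ is itself surjective (or bijective).
\end{itemize}

\section{Semilinear Automorphisms.}

Throughout this section, $X$ is a space over $C$. For $\sigma\in G_K$, the
\emph{conjugate} $\sigma X$ is the base change of $X$ by
$\sigma\colon C\to C$.

A \emph{semilinear automorphism} $g$ of $X$ consists of an element
$\sigma=\pi(g)$ of $G_K$ and an isomorphism $\sigma X\to X$. It permutes the
points and the open affinoids of $X$, and it gives $\sigma$-semilinear ring
isomorphisms $g\colon\OO(V)\to\OO(gV)$ with $(gf)(gP)=\sigma(f(P))$. The
semilinear automorphisms form a group $E$, and the sequence
\[
1\longrightarrow\Aut(X)\longrightarrow E\overset{\pi}{\longrightarrow}G_K
\]
is exact. A \emph{descent system} on $X$ over $L$ is a homomorphism
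$s\colon G_L\to E$ such that $\pi\circ s$ is the inclusion. A \emph{model} of
$X$ over $L$ is a space $Y$ over $L$ with an isomorphism $Y_C\to X$. It defines
a descent system $s_Y$, and the systems of this form are called
\emph{effective}.

A \emph{coordinate system} on an affinoid $C$-algebra $A$ is a family
$x=(x_1,\dots,x_m)$ of power-bounded elements for which
$C\langle T_1,\dots,T_m\rangle\to A$, $T_j\mapsto x_j$, is surjective. The
quotient of the Gauss norm is then a complete norm $\|\cdot\|$ on $A$.

\begin{lemma}\label{coord}
Let $x$ be a coordinate system on $A$, and let $0<\eps<1$.
\begin{enumerate}
\item Some set of monomials in $x$ is an orthonormal basis of $A$.
\item If $\|y_j-x_j\|\le\eps$ for all $j$, then $y$ is a coordinate system, and
it defines the same norm as $x$.
\item A $\sigma$-semilinear ring endomorphism $g$ of $A$ such that
$\|gx_j-x_j\|\le\eps$ for all $j$ is an isometric automorphism. For
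$f=\Phi(x)$ with $\Phi\in C\langle T\rangle$,
\[
\|gf-f\|\le\max(\eps|\Phi|,\ |\sigma\Phi-\Phi|).
\]
In particular, $g$ moves each monomial in $x$ by at most $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For any ideal $\mathfrak a$, the algebra $C\langle T\rangle$ has an
orthonormal basis consisting of an orthonormal basis of $\mathfrak a$ and a set
of monomials (Bosch 2014, \S 2.3, Theorem 6 and the proof of Corollary 7).

(b) Lift $y_j$ to $Y_j$ with $|Y_j-T_j|<1$. The endomorphism $T_j\mapsto Y_j$
of $C\langle T\rangle$ differs from the identity by an operator of norm $<1$,
and so it is an isometric automorphism.

(c) Homomorphisms of affinoid algebras are continuous, and so
$g(\Phi(x))=(\sigma\Phi)(gx)$. This gives the inequality. By (b), $g$ is
surjective, and therefore injective because $A$ is noetherian. It carries the
norm defined by $x$ to that defined by $gx$, which is the same norm.
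\end{proof}

An \emph{atlas} on $X$ is a finite covering by open affinoids $U_i$, each with
a coordinate system. As $X$ is separated, $U_{ij}=U_i\cap U_j$ is affinoid, and
the coordinates of $U_i$ and $U_j$ together form a coordinate system on it. I
call the $U_i$ and the $U_{ij}$ the \emph{charts}. The restriction maps
$\OO(U_i)\to\OO(U_{ij})$ do not increase norms.

Fix an atlas. For $0<\eps<1$, let $E(\eps,L)$ be the set of
$g\in\pi^{-1}(G_L)$ that stabilize each $U_i$ and move each of its coordinates
by at most $\eps$. By (\ref{coord}c) this is a subgroup of $E$, and it acts
isometrically on the algebra of each chart.

\begin{lemma}\label{near}
Let $V$ be an open affinoid of $X$, and let $f\in\OO(V)$. For $\eps$ small and
$L$ large, $E(\eps,L)$ stabilizes $V$ and carries $f$ into any prescribed
neighbourhood of $f$.
\end{lemma}

\begin{proof}
For $V=U_i$ this follows from (\ref{coord}c). Next let
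$V=\{|f_k|\le|f_0|\}$ be a rational subdomain of $U_i$. Then
$gV=\{|gf_k|\le|gf_0|\}$, which equals $V$ by (R1) and the first case. The
coordinates of $U_i$ and the functions $f_k/f_0$ form a coordinate system on
$V$ that is moved arbitrarily little, and (\ref{coord}c) applies again. In
general, $V$ is a finite union of such subdomains $V_l$, and $\OO(V)$ is a
closed subspace of $\prod\OO(V_l)$ by Tate's acyclicity theorem.
\end{proof}

Recall that a topological group is \emph{Polish} if it is separable and
completely metrizable.

\begin{proposition}\label{polish}
The $E(\eps,L)$ form a base of neighbourhoods of $1$ for a group topology on
$E$ that does not depend on the atlas. For this topology:
\begin{enumerate}
\item a sequence $(g_n)$ converges if $g_n^{-1}g_{n+1}\to1$;
\item $E$ is Polish, and $\pi$ is continuous;
\item for each point $P$, the map $g\mapsto gP$ is continuous for the
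canonical topology on $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{near}, the filter generated by the $E(\eps,L)$ is independent of
the atlas. It is therefore stable under conjugation, and so defines a group
topology. This topology is Hausdorff and has a countable base of open
subgroups at $1$, so it is defined by a left invariant ultrametric. Clearly
$\pi$ is continuous.

(a) After dropping some terms and translating on the left, we may suppose that
all the $g_n$ lie in $E(\eps,K)$. For a function $f$ on a chart,
$\|g_{n+1}f-g_nf\|=\|g_n^{-1}g_{n+1}f-f\|\to0$. The rule $gf=\lim g_nf$ defines
semilinear endomorphisms of the algebras of the charts, compatible with
restriction. They are automorphisms by (\ref{coord}c), and so they glue to an
element $g$ of $E$. Since $\|g_n^{-1}gf-f\|=\|gf-g_nf\|$, we have $g_n\to g$.

(b) The metric is complete by (a), and it remains to show that $E(\eps,L)$ has
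countable index. By (R1), $X$ has only countably many open affinoids. It
therefore suffices to consider the set $S$ of those $g$ for which the affinoids
$V_i=gU_i$ and the coset $\pi(g)G_L$ are prescribed. Let $x$ be the family of
all the coordinates. For $g\in S$, the family $gx$ lies in a fixed finite
product of the separable Banach spaces $\OO(V_i)$, and
$\Omega_g=\{y:\|g^{-1}y-x\|\le\eps\}$ is an open neighbourhood of it. Countably
many of the $\Omega_g$ cover $Sx$, and if $g'\in S$ and $g'x\in\Omega_g$, then
$g'\in gE(\eps,L)$.

(c) Each element of $E$ acts by a homeomorphism, so we need only check
continuity at $1$. If $P\in U_i$ and $x_j$ is a coordinate on $U_i$, then
$x_j(gP)=\pi(g)\bigl((g^{-1}x_j)(P)\bigr)$, which tends to $x_j(P)$ as
$g\to1$.
\end{proof}

A descent system is \emph{continuous} if it is continuous for this topology.
Every effective system $s_Y$ is continuous, as one sees by using an atlas that
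comes from $Y$.

Let $\nn$ be the $C$-vector space of vector fields on $X$. We regard $\nn$ and
\[
N_\delta=E(\delta,K)\cap\Aut(X)\qquad(0<\delta<1)
\]
as subsets of the product, over all charts $U$, of the Banach algebras of
bounded operators on $\OO(U)$. The norm of $D\in\nn$ is the largest of the
$\|Dx_j\|$, and that of $g-1$, for $g\in N_\delta$, is the largest of the
$\|gx_j-x_j\|$. Put $\nn_\delta=\{D\in\nn:\|D\|\le\delta\}$. Each $E(\eps,K)$
normalizes each $N_\delta$, and it acts on $\nn$ by conjugation through
semilinear isometries. The orbit maps of this action are continuous, because
\[
\|gDg^{-1}x_j-Dx_j\|\le
\max\bigl(\|D\|\,\|g^{-1}x_j-x_j\|,\ \|g(Dx_j)-Dx_j\|\bigr).
\]

\begin{lemma}\label{exp}
For $\delta\le|p|^2$, the exponential is a bijection $\nn_\delta\to N_\delta$
compatible with conjugation by $E(\eps,K)$. If
$\delta^2/|p|\le\delta'\le\delta$, it induces an isomorphism of groups
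$\nn_\delta/\nn_{\delta'}\to N_\delta/N_{\delta'}$.
\end{lemma}

\begin{proof}
Since $|n!|\ge|p|^{n-1}$, the series $\exp$ and $\log$ are inverse isometries
between the balls of radius $\delta$ about $0$ and $1$ in any Banach algebra
over $C$, and $\|\exp D-1-D\|\le\delta^2/|p|$ on the first ball. Both series
preserve compatibility with the restriction maps. The exponential of a
derivation is multiplicative by Leibniz's rule, and the formula
$\log g=\lim p^{-n}(g^{p^n}-1)$ shows that the logarithm of an automorphism is a
derivation. For the last assertion, note that the cosets of $N_{\delta'}$ are
the balls of radius $\delta'$ in $N_\delta$, and that
$\|\exp D\exp D'-\exp(D+D')\|\le\delta^2/|p|$.
\end{proof}

\section{Descent of Affinoid Algebras.}

Call $L$ \emph{good} if it contains $\mu_{2p}$ and $L_\infty=L(\mu_{p^\infty})$
is totally ramified over it. Every finite extension of $K$ lies in a good one.
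Throughout this section, $L$ is good, $H=\Gal(\bar K/L_\infty)$, and $F$ is the
completion of $L_\infty$. The group $G_L/H$ is isomorphic to $\mathbb{Z}_p$.
Let $\gamma$ be a topological generator, let $\gamma_n=\gamma^{p^n}$, and let
$L_n$ be the fixed field of $\gamma_n$. We need the following results of Tate
1967 (\S 3.1, Proposition 6, the remark following it, and Proposition 7;
\S 3.2, Propositions 9 and 10).

\begin{itemize}
\item[(T1)] Every finite extension of $L_\infty$ contains an integral element
whose trace to $L_\infty$ is $p$.

\item[(T2)] $C^H=F$.

\item[(T3)] There is a constant $d\ge1$ with the following property. For every
$n$, $F=L_n\oplus F_n^0$ with $F_n^0$ a closed $\gamma$-stable $L_n$-subspace,
both projections have norm $\le d$, and $\gamma_n-1$ has an inverse of norm
$\le d$ on $F_n^0$.
\end{itemize}

\noindent Put $a=|p|^2/d^3$. Let $A$ be an affinoid $C$-algebra on which $G_L$
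acts by semilinear ring automorphisms, with continuous orbit maps. The linear
algebra in the next three lemmas is that of Tate and Sen; compare Berger and
Colmez 2008 and, for Banach spaces, Rodr\'{\i}guez Camargo 2022, \S 2. I give
the arguments because we need the descended algebra to be affinoid.

\begin{lemma}\label{invariant}
Let $v\in A$ be such that $\|hv-v\|\le\eps$ for all $h\in H$. Then there is a
$v'\in A^H$ with $\|v'-v\|\le\eps/|p|$.
\end{lemma}

\noindent Here, and in the proof, the norm is assumed to be $H$-invariant.

\begin{proof}
Choose an open normal subgroup $H_1$ of $H$ that moves $v$ by at most
$|p|^2\eps$. By (T1), there is a $u\in\bar K^{H_1}$ of trace $1$ with
$|u|\le1/|p|$. Let $v_1=\sum\tau(u)\tau(v)$, where $\tau$ runs over a set of
representatives for $H/H_1$. Then $\|v_1-v\|\le\eps/|p|$. Changing the
representatives changes $v_1$ by at most $|p|\eps$, and so
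$\|hv_1-v_1\|\le|p|\eps$ for all $h\in H$. Repeat with $v_1$ and $|p|\eps$, and
pass to the limit.
\end{proof}

An \emph{$n$-form} of $A$ is a subspace $B$ with the following properties, for
some norm defining the topology of $A$: it is the closed $L_n$-span of an
orthonormal basis of $A$ consisting of elements of $A^H$; it is stable under
$\gamma_n$; and $\gamma_n-1$ has norm $\le a$ on it.

\begin{lemma}\label{unique}
If $B$ is an $n$-form of $A$, then
\[
B=\{v\in A^H:\ \|(\gamma_n-1)^kv\|=O(a^k)\text{ as }k\to\infty\}.
\]
Hence $B$ is unique and is a subalgebra, and equivariant homomorphisms of
affinoid algebras carry $n$-forms into $n$-forms.
\end{lemma}

\begin{proof}
Let $\Delta=\gamma_n-1$, and let $U$ be the matrix of $\gamma_n$ in the given
basis. It has entries in $L_n$, and $\|U-1\|\le a$. By (T2) and (T3),
$A^H=B\oplus B^0$, where $B^0$ consists of the vectors with coefficients in
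$F_n^0$. Both summands are stable under $\gamma_n$, and the projections have
norm $\le d$. If $v\in B^0$ has coefficients $c$, then $\Delta v$ has
coefficients $(\gamma_nc-c)+(U-1)\gamma_nc$. The first term has norm
$\ge\|c\|/d$, and the second has norm $\le a\|c\|$. As $a<1/d$,
\begin{equation}\label{gap}
\|\Delta v\|\ge\|v\|/d\qquad(v\in B^0).
\end{equation}
This gives the description of $B$. The identity
$\Delta(vw)=\Delta v\cdot w+v\cdot\Delta w+\Delta v\cdot\Delta w$ shows that
$\Delta^k(vw)$ is an integral combination of products $\Delta^iv\cdot\Delta^jw$
with $i+j\ge k$, and so $B$ is a subalgebra. The other assertions are clear
from the description.
\end{proof}

\begin{lemma}\label{exist}
Suppose that $A$ has a coordinate system $x$ contained in $A^H$ such that
$\|\gamma_nx_j-x_j\|\le a/d$ for all $j$. Then $A$ has an $n$-form $B$.
Moreover, $B$ is an affinoid $L_n$-algebra, and $B\ho_{L_n}C=A$.
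\end{lemma}

\begin{proof}
We work in the Banach algebra of bounded matrices over $F$ whose columns tend
to $0$. The maps in (T3), applied entry by entry, preserve this algebra.

Choose an orthonormal basis of monomials in $x$ (\ref{coord}a). It lies in
$A^H$, and the matrix $U$ of $\gamma_n$ in it satisfies $\|U-1\|\le a/d$. Thus,
with $b=a$, we can write
\[
U=1+P+Q,\qquad\|P\|\le a,\quad\|Q\|\le b\le a,
\]
where $P$ has entries in $L_n$ and $Q$ has entries in $F_n^0$. Let $W$ be the
matrix over $F_n^0$ such that $W-\gamma_nW=Q$; then $\|W\|\le db<1$. Changing
the basis by $1+W$ replaces $U$ with
\[
(1+W)^{-1}U(1+\gamma_nW)=1+P+R,\qquad\|R\|\le d^2ab.
\]
The two components of $R$ have norm at most $d^3ab=|p|^2b$. We are therefore in
the same situation, with $|p|^2b$ in place of $b$. The product of the successive
changes of basis converges to a matrix at distance $\le da<1$ from $1$. It
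gives an orthonormal basis of $A$, contained in $A^H$, in which $\gamma_n$ has
a matrix over $L_n$ at distance $\le a$ from $1$. Its closed $L_n$-span $B$ is
an $n$-form, and $B\ho_{L_n}C=A$.

Write $x_j=y_j+z_j$ with $y_j\in B$ and $z_j\in B^0$. By (\ref{gap}),
\[
\|z_j\|\le d\,\|(\gamma_n-1)z_j\|\le d^2\|(\gamma_n-1)x_j\|\le da<1.
\]
Hence $y$ is a coordinate system on $A$ (\ref{coord}b), and (R2) shows that
$L_n\langle T\rangle\to B$, $T_j\mapsto y_j$, is surjective.
\end{proof}

\section{Descent of Rigid Spaces.}

Let $Y$ be a space over $L$, and let $\theta$ be a vector field on $Y$. For
small $t\in\mathbb{Q}_p$, the series $\exp(t\theta)$ defines an automorphism of
$Y$. On any given open affinoid, the automorphism is computed by the same
series once $t$ is small enough. The formula
\begin{equation}\label{standard}
s(\sigma)=\exp\bigl(\log\chi(\sigma)\,\theta\bigr)\circ s_Y(\sigma)
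\end{equation}
defines a continuous descent system on $Y_C$ over some finite extension of $L$.
A \emph{presentation} of a descent system $s$ on $X$ is a model $Y$ of $X$ over
some $L$, together with a vector field $\theta$ on $Y$, such that
(\ref{standard}) holds for all $\sigma$ in an open subgroup.

\begin{proposition}\label{present}
Every continuous descent system has a presentation.
\end{proposition}

\begin{proof}
Fix an atlas, and choose a good $L$ such that $s(G_L)\subset E(|p|^2,K)$. By
(\ref{invariant}) and (\ref{coord}b), we may replace the coordinates on each
$U_i$ with $H$-invariant coordinates. Some open subgroup of $G_L$ moves these by
at most $a/d$, and its image in $G_L/H$ contains $\gamma_n$ for some $n$. Lemma
\ref{exist} now provides affinoid $n$-forms $B_i\subset\OO(U_i)$ and
$B_{ij}\subset\OO(U_{ij})$, and restriction maps $B_i$ into $B_{ij}$ by Lemma
\ref{unique}.

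By (R1) there is a finite extension $L'$ of $L_n$ such that each $U_{ij}$ is the
base change of a finite union of rational subdomains $W$ of
$\Sp(B_i\otimes L')$. The inverse image of $W$ in $\Sp(B_{ij}\otimes L')$ maps
isomorphically onto $W$ by (R2), and these inverse images cover because they do
so over $C$. Thus $\Sp(B_{ij}\otimes L')\to\Sp(B_i\otimes L')$ is an open
immersion. The gluing conditions hold because they hold over $C$, and we obtain
a model $Y$ of $X$ over $L'$. It is separated, since $B_i\ho B_j\to B_{ij}$ is
surjective by (R2).

On each $B_i$ and $B_{ij}$, $\gamma_n$ is an $L_n$-algebra automorphism with
$\|\gamma_n-1\|\le|p|^2$. As in Lemma \ref{exp},
$\theta=\log(\gamma_n)/\log\chi(\gamma_n)$ is a vector field on $Y$. An element
$\sigma$ of $G_{L_n}$ acts on $B_i$ as $\exp(\log\chi(\sigma)\theta)$: this is
clear when its image in $G_L/H$ is an integral power of $\gamma_n$, and it
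follows in general by continuity. Hence (\ref{standard}) holds on $G_{L'}$.
\end{proof}

\begin{proposition}\label{functor}
Let $(Y,\theta)$ and $(Y',\theta')$ be presentations of descent systems $s$ on
$X$ and $s'$ on $X'$. For a morphism $\varphi\colon X\to X'$, the following are
equivalent:
\begin{enumerate}
\item $\varphi\circ s(\sigma)=s'(\sigma)\circ\varphi$ for all $\sigma$ in an
open subgroup of $G_K$;
\item $\varphi$ comes from a morphism $Y_L\to Y'_L$ for some $L$, and
$\theta\circ\varphi^*=\varphi^*\circ\theta'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (b) implies (a). Assume (a). By (R1), after a finite extension we can
cover $Y$ by finitely many affinoids $\Sp B$ such that $\varphi$ maps each
$(\Sp B)_C$ into the base change of an open affinoid $\Sp B'$ of $Y'$. Enlarge
the ground field to a good $L$ such that $G_L$ commutes with $\varphi$ and acts
on $B\ho_LC$ and $B'\ho_LC$ by the formula (\ref{standard}). The $L$-spaces $B$
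and $B'$ have orthonormal bases for their residue norms, $H$ fixes them, and
$\gamma_n$ tends to $1$ on them in operator norm. Thus, for large $n$,
$B\otimes_LL_n$ and $B'\otimes_LL_n$ are $n$-forms. By Lemma \ref{unique},
$\varphi^*$ maps the second into the first. It commutes with $\gamma_n$, and
therefore with $\log\gamma_n$.
\end{proof}

On applying this to the identity map, we see that the vector field
$\Theta_s=\theta_C$ on $X$ depends only on $s$. I call it the \emph{Sen field}
of the continuous descent system $s$.

\begin{theorem}\label{effective}
A descent system $s$ over $K$ on a space $X$ is effective if and only if it is
continuous and $\Theta_s=0$.
\end{theorem}

\begin{proof}
The system $s_Y$ is continuous and has the presentation $(Y,0)$. Conversely, if
$s$ is continuous and $\Theta_s=0$, then Proposition \ref{present} gives a
finite Galois extension $L$ of $K$ and a model $Y$ over $L$ such that $s=s_Y$ on
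$G_L$. Let $\tau\in G_K$. The equation
$s(\tau)s(\tau^{-1}\sigma\tau)=s(\sigma)s(\tau)$ says that the isomorphism
$s(\tau)\colon(\tau Y)_C\to Y_C$ commutes with $G_L$. It is therefore defined
over a finite extension of $L$ (\ref{functor}), and hence over $L$ by Galois
descent for morphisms. In this way $s$ defines a descent datum on $Y$ relative
to $L/K$. Descent data relative to a finite Galois extension are effective for
quasi-compact separated spaces (Conrad and Temkin 2009, Theorem 1.2.2 and the
example following it), and the resulting model over $K$ has $s$ as its descent
system.
\end{proof}

Call a point $P$ of $X$ \emph{algebraic} for a descent system $s$ if
$s(\sigma)P=P$ for all $\sigma$ in an open subgroup.

\begin{corollary}\label{zeros}
If $(Y,\theta)$ is a presentation of $s$, then the algebraic points are the
points of $Y(\bar K)$ at which $\theta$ vanishes.
\end{corollary}

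\begin{proof}
Apply Proposition \ref{functor} to $P\colon\Sp C\to X$.
\end{proof}

We now remove the hypothesis of continuity. For this we use the open mapping
theorem:

\begin{itemize}
\item[(OM)] a continuous homomorphism of Polish groups whose image is not meagre
is open.
\end{itemize}

\noindent (The image of a neighbourhood $V$ of $1$ is analytic and not meagre,
and so the image of $V^{-1}V$ is a neighbourhood of $1$ by Pettis's theorem; see
Kechris 1995, 9.9, 21.6.) The device of determining a descent system by its
action on a set of points is used for quasiprojective varieties in Milne 1999,
1.2.

\begin{theorem}\label{points}
Let $s$ be a descent system over $K$ on a space $X$, not assumed to be
continuous. Suppose that there is a set $\Sigma$ of algebraic points whose
pointwise stabilizer in $\Aut(X)$ is trivial. Then $s$ is effective.
\end{theorem}

\begin{proof}
The hypothesis on $\Sigma$, applied to $s(\pi g)^{-1}g$, shows that
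\[
s(G_K)=\{g\in E:\ gP=s(\pi g)P\text{ for all }P\in\Sigma\}.
\]
For $P\in\Sigma$, the point $s(\pi g)P$ is a locally constant function of $g$,
and $gP$ is a continuous function of $g$ (\ref{polish}c). Therefore $s(G_K)$ is
closed in $E$, and so it is a Polish group. The map $\pi\colon s(G_K)\to G_K$ is
a continuous isomorphism of groups, and (OM) shows that its inverse $s$ is
continuous.

By Corollary \ref{zeros}, $\Theta_s$ vanishes at each point of $\Sigma$. For
small $t\ne0$, the automorphism $\exp(t\Theta_s)$ therefore fixes $\Sigma$
pointwise, and so it is the identity. Hence $\Theta_s=0$ (\ref{exp}), and
Theorem \ref{effective} applies.
\end{proof}

\begin{corollary}\label{dense}
A descent system over $K$ on a reduced space is effective if and only if its
algebraic points are Zariski dense.
\end{corollary}

\begin{proof}
On a reduced separated space, only the identity fixes a Zariski dense set
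pointwise, and so the condition is sufficient. For the converse, let $B$ be a
reduced affinoid $K$-algebra, and let $f\in B\ho_KC$ vanish at all
$\bar K$-points. Then $f$ maps to zero in $(B/\mathfrak m)\otimes_KC$ for every
maximal ideal $\mathfrak m$. Expand $f=\sum b_j\otimes c_j$ in a Banach basis
$(c_j)$ of $C$ over $K$. Each $b_j$ lies in every $\mathfrak m$, and so $f=0$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Propositions \ref{present} and \ref{functor} classify continuous descent
systems up to passage to open subgroups: they correspond to spaces over finite
extensions of $K$ equipped with a vector field.

\item Continuity alone does not imply effectiveness. On $\mathbb{P}^1$, the
system $s(\sigma)T=\chi(\sigma)T$ has Sen field $T\,d/dT$, and its only
algebraic points are $0$ and $\infty$. By Theorem \ref{points}, any descent
system on $\mathbb{P}^1$ with three algebraic points is effective.

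\item Discontinuous systems exist. An example on $\mathbb{P}^1$ is
$s(\sigma)T=T+\ell(\log\chi(\sigma))$, where
$\ell\colon\mathbb{Q}_p\to\mathbb{Q}_p$ is additive and discontinuous.
\end{enumerate}
\end{remark}

\subsection*{Application to diamonds.}

For the terminology, see Scholze and Weinstein 2020. We use that
$X\mapsto X^\diamond$ is fully faithful on seminormal rigid spaces over $C$
(ibid.\ 10.2.3), and that $\Spd C\to\Spd K$ is a torsor under
$\underline{G_K}$.

\begin{corollary}
Let $D$ be a diamond over $\Spd K$ such that
$D\times_{\Spd K}\Spd C\cong X^\diamond$ for a seminormal space $X$ over $C$.
Then $D\cong Y^\diamond$ for a space $Y$ over $K$ if and only if the points of
$D$ with values in finite extensions of $K$ are Zariski dense in $X$.
\end{corollary}

\begin{proof}
By full faithfulness, the action of $G_K$ on $X^\diamond$ comes from a descent
system $s$ on $X$, and the points in question are algebraic for $s$. If they are
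dense, then $s=s_Y$ for a model $Y$ (\ref{dense}). The two actions
$\underline{G_K}\times X^\diamond\to X^\diamond$ defined by $D$ and $Y^\diamond$
then agree on each $\{\sigma\}\times X^\diamond$, and so on all geometric
points. They are equal because $X^\diamond$ is separated over $\Spd K$. On
passing to the quotients we find that $D\cong Y^\diamond$. The converse follows
from the density of $\bar K$-points proved in (\ref{dense}).
\end{proof}

\section{Fields of Definition.}

Throughout this section, $X$ is a space over $C$, and no descent system is
given. Isomorphisms $\sigma X\to X$ chosen separately for each $\sigma$ need not
satisfy the cocycle condition, and the obstruction takes values in $\Aut(X)$,
which may be noncommutative and of infinite dimension. We remove it on an open
subgroup by successive approximation through the exponential. (Heuer 2022 uses
such an approximation in degree one, for torsors under rigid groups.)

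\begin{lemma}\label{h2}
Let $L$ be good, and let $M$ be an $\OO_C$-module, killed by a power of $p$,
with a discrete semilinear action of $G_L$. Then $p^2H^2(G_L,M)=0$.
\end{lemma}

\begin{proof}
Let $H_1$ be an open normal subgroup of $H$, and let $u\in\bar K^{H_1}$ be an
integral element of trace $p$ (T1). On $M^{H_1}$, multiplication by $p$ equals
$\sum_{\tau\in H/H_1}\tau\circ u\circ\tau^{-1}$. An endomorphism of this form
factors through an induced module, and so it kills $H^i(H/H_1,M^{H_1})$ for
$i>0$. Hence $p$ kills $H^i(H,M)$ for $i>0$. As $G_L/H\cong\mathbb{Z}_p$ has
cohomological dimension $1$, the Hochschild--Serre spectral sequence gives an
exact sequence
\[
H^1(G_L/H,H^1(H,M))\longrightarrow H^2(G_L,M)\longrightarrow H^2(H,M),
\]
whose outer terms are killed by $p$.
\end{proof}

\begin{proposition}\label{split}
If $\pi\colon E\to G_K$ is open, then $X$ has a continuous descent system over
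some finite extension of $K$.
\end{proposition}

\begin{proof}
Choose a good $L$ such that $E_0=E(|p|^8,L)$ maps onto $G_L$. We first construct
a continuous map $t_0\colon G_L\to E_0$ with $\pi t_0(\sigma)=\sigma$. Let
$E_0\supset E_1\supset\cdots$ be a base of open subgroups at $1$. The $\pi(E_n)$
form a base of open subgroups of $G_L$. Choose finite sets $R_n\subset E_n$
mapping bijectively onto $\pi(E_n)/\pi(E_{n+1})$. Each $\sigma\in G_L$ is
uniquely a convergent product $\pi(r_0)\pi(r_1)\cdots$ with $r_n\in R_n$, and
each $r_n$ is a locally constant function of $\sigma$. Put
$t_0(\sigma)=r_0r_1\cdots$, which converges by (\ref{polish}a).

Suppose, more generally, that $t\colon G_L\to E(|p|^6,L)$ is a continuous map
with $\pi t(\sigma)=\sigma$, and that its \emph{defect}
\[
c(\sigma,\tau)=t(\sigma)t(\tau)t(\sigma\tau)^{-1}
\]
takes values in $N_\delta$ for some $\delta\le|p|^8$. This holds for $t_0$ with
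$\delta=|p|^8$. We shall replace $\delta$ with $|p|\delta$.

For integers $-2\le i\le j\le3$, put
\[
M(i,j)=N_{|p|^i\delta}/N_{|p|^j\delta}.
\]
Because $(|p|^{-2}\delta)^2/|p|\le|p|^3\delta$, Lemma \ref{exp} identifies
$M(i,j)$ with the $\OO_C$-module $\nn_{|p|^i\delta}/\nn_{|p|^j\delta}$. In
particular $M(-2,3)$ is commutative, and so conjugation by $c(\sigma,\tau)$ is
trivial on it. Conjugation by $t(\sigma)$ therefore defines an action of $G_L$
on each $M(i,j)$. This action is semilinear, and it is discrete because the
orbit maps on $\nn$ are continuous. The defect is a continuous $2$-cocycle with
values in $M(0,3)$.

The natural map $M(0,3)\to M(-2,1)$ is the composite of the equivariant maps
\[
M(0,3)\xrightarrow{\ p^{-2}\ }M(-2,1)\xrightarrow{\ p^{2}\ }M(-2,1).
\]
By Lemma \ref{h2}, it is zero on $H^2$. Hence there is a locally constant map
$b\colon G_L\to N_{|p|^{-2}\delta}$ such that
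\[
b(\sigma)\cdot t(\sigma)b(\tau)t(\sigma)^{-1}\cdot c(\sigma,\tau)\cdot
b(\sigma\tau)^{-1}\in N_{|p|\delta}
\]
for all $\sigma,\tau$. This product is the defect of
$t'(\sigma)=b(\sigma)t(\sigma)$. The map $t'$ again takes values in
$E(|p|^6,L)$, and $t(\sigma)^{-1}t'(\sigma)\in N_{|p|^{-2}\delta}$.

Starting from $t_0$, we obtain continuous maps $t_k$ with defects in
$N_{|p|^{k+8}}$ and with
$t_k(\sigma)^{-1}t_{k+1}(\sigma)\in N_{|p|^{k+6}}$. They converge uniformly
(\ref{polish}a), and their limit is a continuous descent system.
\end{proof}

\begin{theorem}\label{field}
For a space $X$ over $C$, the following are equivalent:
\begin{enumerate}
\item $X$ has a model over a finite extension of $K$;
\item the conjugates $\sigma X$, $\sigma\in G_K$, fall into finitely many
isomorphism classes;
\item they fall into fewer than $2^{\aleph_0}$ isomorphism classes.
\end{enumerate}
\end{theorem}

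\begin{proof}
The number of classes is the index of $\pi(E)$ in $G_K$. A model over $L$ gives
$\pi(E)\supset G_L$, and so (a) implies (b), which implies (c).

Assume (c). If $\pi(E)$ were meagre, then the set of pairs $(\sigma,\tau)$ with
$\sigma^{-1}\tau\in\pi(E)$ would be meagre in $G_K\times G_K$. Mycielski's
theorem (Kechris 1995, 19.1) says that, for a meagre relation on a nonempty
perfect Polish space, there is a Cantor set of pairwise unrelated points. This
would contradict (c). Thus $\pi(E)$ is not meagre, and $\pi$ is open by
(\ref{polish}b) and (OM). Proposition \ref{split} provides a continuous descent
system over a finite extension of $K$, and a presentation of it
(\ref{present}) provides a model.
\end{proof}

When these conditions hold, the fixed field of $\pi(E)$ is a finite extension of
$K$, the \emph{field of moduli} of $X$.

\begin{corollary}
If $X$ satisfies the conditions of the theorem and $\Aut(X)$ is trivial, then
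$X$ has a model over its field of moduli.
\end{corollary}

\begin{proof}
The inverse of $\pi$ is a descent system over that field, and Theorem
\ref{points} applies with $\Sigma$ empty.
\end{proof}

\subsection*{Application to spaces with additional structure.}

A \emph{structure} on $X$ is a finite family $Z=(Z_j)$ of closed analytic
subspaces $Z_j\subset X^{n_j}$. By taking graphs, one can describe in this way
an endomorphism of $X$, a group law on $X$, or a morphism between two open and
closed parts of $X$.

\begin{theorem}
A pair $(X,Z)$ has a model over a finite extension of $K$ if and only if its
conjugates fall into fewer than $2^{\aleph_0}$ isomorphism classes.
\end{theorem}

\begin{proof}
The necessity is clear. For the sufficiency, let $E'\subset E$ be the stabilizer
of the $Z_j$, and give each $X^{n_j}$ the product atlas. Ideals of affinoid
algebras are closed, and so $E'\cap E(\eps,K)$ is closed in $E$. Hence $E'$ is
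closed, and therefore Polish. For $D\in\nn_{|p|^2}$, the series $\exp$ and $\log$
show that $\exp D$ preserves the ideal of $Z_j$ if and only if the vector field
induced by $D$ on $X^{n_j}$ does. The fields with this property for all $j$ form
a $C$-subspace $\nn'$ of $\nn$, stable under $E'$. Thus Lemma \ref{exp} holds
for $E'$ and $\nn'$, and the proofs of (\ref{field}) and (\ref{split}) give a
continuous descent system $s$, over some $L$, with values in $E'$.

Let $(Y,\theta)$ be a presentation of $s$. Then $Y^{n_j}$, with the induced
vector field, is a presentation of the system on $X^{n_j}$. The system on $Z_j$
is continuous, as one sees by restricting the atlas, and so it too has a
presentation. By Proposition \ref{functor}, the inclusion $Z_j\to X^{n_j}$ is
defined over a finite extension of $K$, and it is a closed immersion there by
(R2).
\end{proof}

\begin{remark}
\begin{enumerate}
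\item For example, an analytic dynamical system $f\colon X\to X$ is conjugate to
one defined over a finite extension of $K$ if and only if its Galois conjugates
fall into countably many analytic conjugacy classes.

\item Theorem \ref{field} fails without quasi-compactness. Take the disjoint
union of one elliptic curve for each $j$-invariant in $C$. It is isomorphic to
all its conjugates. If it had a model over some $L$, then by (R1) each component
would have a model over a finite extension, which is impossible when
$j\notin\bar K$.

\item The countability of the residue field is used only to make $E$ a Polish
group. Characteristic zero is used throughout, and I have no corresponding
results for fields of characteristic~$p$.
\end{enumerate}
\end{remark}

\section*{References}

Berger, L. and Colmez, P., Familles de repr\'esentations de de Rham et
monodromie $p$-adique, Ast\'erisque 319, pp. 303--337, 2008.

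Bhatt, B., Morrow, M., and Scholze, P., Integral $p$-adic Hodge theory, Publ.
Math. IH\'ES 128, pp. 219--397, 2018.

Bosch, S., Lectures on Formal and Rigid Geometry, Lecture Notes in Math., vol.
2105, Springer, 2014.

Conrad, B. and Temkin, M., Non-archimedean analytification of algebraic spaces,
J. Algebraic Geom. 18, pp. 731--788, 2009; arXiv:0706.3441.

Conrad, B. and Temkin, M., Descent for non-archimedean analytic spaces, Tunisian
J. Math. 3, pp. 689--748, 2021; arXiv:1912.06230.

Gonz\'alez-Diez, G., Variations on Belyi's theorem, Quart. J. Math. 57, pp.
339--354, 2006.

Heuer, B., $G$-torsors on perfectoid spaces, preprint, 2022.

Kechris, A.S., Classical Descriptive Set Theory, Graduate Texts in Math., vol.
156, Springer, 1995.

Milne, J.S., Descent for Shimura varieties, Michigan Math. J. 46, pp. 203--208,
1999.

Pan, L., On locally analytic vectors of the completed cohomology of modular
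curves, Forum Math. Pi 10, e7, 2022; arXiv:2008.07099.

Rodr\'{\i}guez Camargo, J.E., Geometric Sen theory over rigid analytic spaces,
arXiv:2205.02016, 2022.

Scholze, P. and Weinstein, J., Berkeley Lectures on $p$-adic Geometry, Annals of
Math. Studies, vol. 207, Princeton University Press, 2020.

Sen, S., Continuous cohomology and $p$-adic Galois representations, Invent.
Math. 62, pp. 89--116, 1980.

Tate, J., $p$-divisible groups, in Proceedings of a Conference on Local Fields
(Driebergen, 1966), Springer, pp. 158--183, 1967.

Weil, A., The field of definition of a variety, Amer. J. Math. 78, pp.
509--524, 1956.

\end{document}
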